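\documentclass[11pt,leqno]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\proof}{\noindent\textbf{Proof.}\ \ }
\newcommand{\qed}{\nopagebreak\hfill$\Box$\par\medskip}

\newtheorem{teo}{Theorem}[subsection]
\newtheorem{df}[teo]{Definition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{oss}[teo]{Remark}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}

\title{\bf POLYHEDRAL SADDLE SURFACES AND EMBEDDED SMOOTHING}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a compact embedded polyhedral surface in $\R^3$ from which no plane cuts off a cap. We prove that $S$ is a uniform limit of smooth embedded surfaces whose Gauss curvature is negative outside a finite set, and we prove the same statement for immersions. This solves the smoothing problem for compact polyhedral saddle surfaces in $\R^3$, with no assumption on the topology or on the vertices. The result also holds in $\Sp^3$, for surfaces with or without boundary, if the vertices have no local supporting plane.
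\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A surface in $\R^3$ is called saddle if no plane cuts a cap off it. For a smooth immersed surface this means that the Gauss curvature $K$ is nonpositive. For a polyhedral surface it means that each interior vertex lies in the convex hull of its neighbours. Polyhedral saddle surfaces are the main tool in Shefel's work \cite{Sh64} on the intrinsic geometry of saddle graphs (see also \cite{BS92}), and they appear as discrete area minimizers \cite{Pe15}.

The smoothing problem asks whether a polyhedral saddle surface can be approximated by regular surfaces with $K\le 0$. For convex surfaces the corresponding question is answered by convolution. This method is not available here, because an average of indefinite quadratic forms may be definite. The problem became prominent with the counterexamples of Martinez-Maure \cite{MM01} and Panina \cite{Pa05} to a conjecture of A.~D.~Alexandrov. Panina first builds a polyhedral saddle surface and then smooths it. Her technique, which is the closest earlier result known to us, applies to surfaces with three-valent vertices. We refer to \cite{Pa06,PS15} for this circle of ideas.

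Our aim is to solve the problem in $\R^3$ for arbitrary vertices. We prove (Theorem \ref{main}) that
\begin{quote}
\emph{every compact immersed polyhedral saddle surface in $\R^3$ is a uniform limit of smooth immersed surfaces with $K<0$ outside a finite set, and these can be chosen embedded if the polyhedral surface is embedded.}
\end{quote}
The approximating surfaces have no singular points, which is more than asking for smooth saddle parametrizations. The main difficulty comes from vertices near which the surface is not a graph in any direction, as happens when the link contains a spiral.

We work in the sphere $\Sp^3$, which contains $\R^3$ as a hemisphere. There the theorem holds for surfaces, possibly closed, whose vertices have no local supporting plane. For instance, an embedded polyhedral torus of this kind is a limit of smooth embedded tori whose principal curvatures have opposite signs everywhere. We do not treat closed surfaces in $\Sp^3$ having vertices with a supporting plane, such as the graphs of the support functions of hyperbolic virtual polytopes.

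\medskip
The paper has two sections.

Section 1 is piecewise linear. We first remove the local supporting planes at the vertices, using Tutte's barycentric method \cite{Tu63} and the general position argument of Linial, Lov\'asz and Wigderson \cite{LLW88}. Then we show that the link of a vertex can be straightened by cutting corners, in such a way that it stays simple and never lies in a hemisphere. We realize the successive cuts on the surface, at smaller and smaller distances from the vertex. The result is a polyhedral saddle surface which is locally a graph.

In Section 2 we prove a relative smoothing statement for saddle functions, by solving an elliptic equation whose coefficients are chosen to fit two barriers. Then we bend the edges, span the faces by harmonic maps and round the edges off. The only remaining singular points are the vertices, and they are removed by the result on functions.

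\section{Polyhedral saddle surfaces}

Throughout the paper $\Sigma$ is a compact connected surface, possibly with boundary and possibly non-orientable. We identify $\R^3$ with the hemisphere $\{x_4>0\}$ of $\Sp^3\subset\R^4$ by central projection. This projection sends planes to great spheres, and it multiplies the second fundamental form of a surface by a positive function. We denote by $K$ the product of the principal curvatures. Its sign does not depend on which of the two metrics is used.

\subsection{Review on polyhedral immersions}

A map $f:\Sigma\to\Sp^3$ is \emph{polyhedral} if $f=F/|F|$, where $F:\Sigma\to\R^4\setminus\{0\}$ is affine on each triangle of a triangulation of $\Sigma$. For maps to $\R^3$ we take $F=(f,1)$. A \emph{polyhedral immersion} is a locally injective polyhedral map.

Let $v$ be an interior vertex of a polyhedral immersion. The directions of the surface at $f(v)$ form a simple closed polygon in the unit sphere of $T_{f(v)}\Sp^3$, with sides shorter than $\pi$. It is called the \emph{link} of $v$.

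The star of a vertex is mapped to a union of geodesic segments, shorter than $\pi$, issuing from the image of the vertex. Hence a polyhedral map is an immersion if and only if it is injective on each closed star. An injective polyhedral map on a finite complex is bi-Lipschitz. It follows that injectivity and local injectivity persist under perturbations of $F$ with small Lipschitz norm, and in particular under small displacements of the vertices.

\begin{df}
A continuous map $f:\Sigma\to\R^3$ is saddle if, for each affine function $\ell$, each component of $\{\ell\circ f>0\}$ meets $\partial\Sigma$.
\end{df}

Smooth immersions with $K\le0$ are saddle, and so are uniform limits of saddle maps. If a saddle map exists then $\partial\Sigma\ne\emptyset$.

\begin{df}
Let $v$ be an interior vertex of a polyhedral immersion $f$.
\begin{itemize}
\item[(i)] We say that $v$ is strict if its link is not contained in a closed hemisphere. We say that $f$ is strict if all its interior vertices are strict.
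\item[(ii)] Orient the star of $v$. We say that $v$ is transverse if there is a vector $e$ having positive scalar product with the oriented normals of all the triangles at $v$.
\end{itemize}
\end{df}

Both conditions are open. In $\R^3$, a vertex is strict when it lies in the interior of the convex hull of its neighbours.

Suppose that $v$ is transverse. We may take $e\in T_{f(v)}\Sp^3$. The longitude around the axis $e$ is strictly monotone along the link, and it makes exactly one turn because the link is simple. Hence, in the affine chart centred at $f(v)$, the surface is near $v$ a graph in the direction $e$. This is the existence of a transverse plane in the sense of \cite{GJP20}.

\begin{df}
A locally injective map $f:\Sigma\to\Sp^3$ is approximable by a class of maps if it is a uniform limit of locally injective maps of this class, which are injective if $f$ is.
\end{df}

Successive approximations can be composed. We say that a polyhedral immersion is \emph{generic} if the values of $F$ at any four vertices are linearly independent. This is achieved by an arbitrarily small displacement of the vertices.

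\subsection{Strict vertices}

\begin{lem}\label{menger}
Assume that $\partial\Sigma\neq\emptyset$ and that the triangulation is a barycentric subdivision. Then each interior vertex $v$ is joined to $\partial\Sigma$ by four edge paths which are disjoint except at $v$.
\end{lem}
\proof Otherwise, by Menger's theorem \cite[Section 3.3]{Di17}, there is a set $X\not\ni v$ of at most three vertices which meets every path from $v$ to $\partial\Sigma$. Let $C$ be the set of vertices which can be reached from $v$ avoiding $X$. They are all interior.

Let $N$ be the sum modulo $2$ of the triangles having a vertex in $C$. An edge with an endpoint in $C$ lies in two of these triangles, so all vertices of the cycle $\partial N$ belong to $X$. Since $\Sigma$ carries no nonzero $2$-cycle, $\partial N\ne0$. Hence $X$ consists of three pairwise adjacent vertices. In a barycentric subdivision such vertices span a triangle $\Delta$. Then $\partial N=\partial\Delta$ and $N=\Delta$, which is impossible since $v$ is a vertex of $N$. \qed

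\begin{prop}\label{strict}
A saddle polyhedral immersion $f:\Sigma\to\R^3$ is approximable by strict polyhedral immersions.
\end{prop}
\proof We pass to the barycentric subdivision.

(i) If an interior vertex $v$ were outside the convex hull of its neighbours, a plane would cut off a cap contained in its open star. So there are weights $p_{vu}\ge0$, indexed by the neighbours $u$ of $v$, such that
\begin{equation}\label{bary}
\sum_u p_{vu}=1,\qquad f(v)=\sum_u p_{vu}f(u).
\end{equation}
The linear system \eqref{bary} determines the interior values from the boundary values. Indeed, suppose that a real solution vanishes on the boundary and has a positive maximum, attained on a set $A$ of vertices. If $v\in A$ and $p_{vu}>0$, then $u\in A$. Choose $v\in A$ with $|f(v)|$ maximal. Then \eqref{bary} forces $f(u)=f(v)$ whenever $p_{vu}>0$, which contradicts local injectivity.

Consider the affine space of pairs $(q,b)$, where $q$ is a system of real weights with $\sum_uq_{vu}=1$ and $b$ is a system of boundary values in $\R^3$. The solution $f_{q,b}$ is a rational function of $(q,b)$. It is regular at $(p,f|_{\partial\Sigma})$, where it equals $f$.

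(ii) Fix an interior vertex $v$. Take four paths as in Lemma \ref{menger}, stopped at their first boundary vertex, and let $u_1,\dots,u_4$ be the vertices following $v$. We claim that the points $f_{q,b}(u_j)$ are affinely independent for generic $(q,b)$. It is enough to find one such pair for which the system is nonsingular.

Set $q_{vu_j}=1/4$. At any other interior vertex of a path give weight one to its successor. At each remaining interior vertex give weight one to a neighbour which is closer, in the graph metric, to the union of the paths and the boundary. This system is triangular, and $f_{q,b}(u_j)$ is the value of $b$ at the end of the $j$-th path. These four values are arbitrary, and the claim follows.

(iii) Choose $(q,b)$ close to $(p,f|_{\partial\Sigma})$, with positive weights, and generic in the sense of (ii) for all $v$. Each interior vertex of $f_{q,b}$ is then a combination with positive weights of neighbours which span $\R^3$ affinely. Hence it is strict. \qed

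\subsection{Spherical polygons}

Let $\PP_k$ be the set of families $\Gamma=(x_i)_{i\in\Z/k}$ of vectors of $\R^3$ such that
\begin{itemize}
\item[(a)] consecutive vectors are linearly independent,
\item[(b)] the short arcs joining their directions form a simple closed polygon in $\Sp^2$,
\item[(c)] the $x_i$ span $\R^3$ positively, i.e.\ they lie in no closed half-space.
\end{itemize}
It is an open subset of $(\R^3)^k$, and the link of a strict vertex is represented by an element of $\PP_k$. We call $\Gamma$ \emph{generic} if any three of the $x_i$ are independent, and \emph{transverse} if the vectors $x_i\times x_{i+1}$ lie in an open half-space.

Three consecutive vertices $a,b,c$ form an \emph{ear} with tip $b$ if the closed spherical triangle $abc$ meets the polygon only along the sides $ab$ and $bc$. The next lemma applies the two ears argument of \cite{Me75} to both sides of the polygon.

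\begin{lem}\label{ear}
Let $\Gamma\in\PP_m$ be generic, with $m\ge5$. Then $\Gamma$ has an ear such that the vertices other than its tip still span $\R^3$ positively.
\end{lem}
\proof (i) There is a geodesic triangulation of $\Sp^2$ which has the same vertices as $\Gamma$ and contains its sides. To see this, normalize the $x_i$. By (c), the radial projection of the triangulated boundary of their convex hull is a triangulation of $\Sp^2$. We insert the missing sides one at a time.

To insert a side $ab$, delete the edges which cross it and add $ab$. No side of $\Gamma$ is deleted. A triangle crossed by $ab$ meets the great circle through $a$ and $b$ only in points of $ab$. Hence the closure of each new face lies on one side of this circle and meets it only in $ab$, so it is contained in an open hemisphere. By central projection the face becomes a bounded face of a plane straight-line graph, and it can be triangulated without new vertices.

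(ii) Each of the two discs bounded by $\Gamma$ is now triangulated by diagonals. Its dual tree has at least two leaves, which give two ears with different tips. A vertex cannot be a tip for both discs, since the angles of a triangle are smaller than $\pi$. So there are at least four tips.

(iii) By Carath\'eodory's theorem and genericity, four of the $x_i$ span $\R^3$ positively. Let $y$ be a fifth vertex. Then $-y$ is a positive combination of three of these four, and these three together with $y$ span positively. The two quadruples have three vertices in common. Any tip different from these three has the required property. \qed

\begin{df}
A move at the index $i$ replaces $x_i$ by
\begin{equation}\label{move}
x_i'=\alpha x_{i-1}+\beta x_i+\gamma x_{i+1},\qquad \alpha,\beta,\gamma\ge0,
\end{equation}
under the condition that the segment from the old polygon to the new one lies in $\PP_k$. The move is proper if $\alpha,\beta,\gamma>0$ and $x_{i-1},x_i,x_{i+1}$ are independent. A polygon is reducible if finitely many moves make it transverse.
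\end{df}

Reducibility is an open condition, since the same coefficients can be used for nearby polygons.

\begin{prop}\label{reducible}
Every generic $\Gamma\in\PP_k$ is reducible.
\end{prop}
\proof We prove this more generally when $\Gamma$ is obtained from a generic element of $\PP_m$ by adding vertices in the interior of its sides. We argue by induction on $m\ge4$.

(i) Let $m=4$. The corners satisfy a relation $\sum c_ja_j=0$ with $c_j>0$. Set $e=c_1a_1+c_3a_3$. Modulo $e$, the vectors $a_1,a_2$ are independent and $a_3,a_4$ are negative multiples of $a_1,a_2$ respectively. So the four numbers $\det(a_j,a_{j+1},e)$ have the same sign, and $\Gamma$ is transverse.

(ii) Let $m\ge5$, and let $a,b,c$ be corners forming an ear as in Lemma \ref{ear}. Rescaling a vector is a move, so we may assume that the chain of vertices of $\Gamma$ going from $a$ through $b$ to $c$ lies in the affine triangle $[a,b,c]$. Choose an affine function on this triangle which increases strictly along the chain.

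Replace in turn each inner vertex of the chain by the midpoint of its two neighbours, and repeat this indefinitely. Along all the corresponding segments the chain stays in the triangle and stays strictly monotone, so the polygon stays simple. The corners other than $b$ do not move, so (c) is preserved. Hence these operations are moves.

They form the Gauss--Seidel iteration for the discrete Dirichlet problem on an interval, and the chain converges to the equal subdivision of $[a,c]$. The limit polygon is a subdivision of a generic element of $\PP_{m-1}$, so it is reducible. By openness one of the iterates is reducible, and therefore so is $\Gamma$. \qed

\begin{cor}\label{steps}
Let $\Gamma\in\PP_k$ be generic. There is a compact set $Q\subset\PP_k$ such that for each $\theta>0$ one can find $\Gamma=\Gamma_0,\Gamma_1,\dots,\Gamma_N$ in $Q$ with the following properties:
\begin{itemize}
\item[(i)] $\Gamma_n$ is obtained from $\Gamma_{n-1}$ by a proper move at the index $n \bmod k$, and $|\Gamma_n-\Gamma_{n-1}|<\theta$,
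\item[(ii)] $\Gamma_N$ is transverse.
\end{itemize}
\end{cor}
\proof Let $Q$ be a compact neighbourhood in $\PP_k$ of the broken line given by Proposition \ref{reducible}. A subsegment of a move is a move, so we can cut the broken line into moves shorter than $\theta$. We insert trivial moves, with $(\alpha,\beta,\gamma)=(0,1,0)$, so that the indices occur in cyclic order.

The determinants $\det(x_{i-1},x_i,x_{i+1})$ at the various steps are polynomials in the coefficients of all the moves. They do not vanish when all the moves are trivial, because $\Gamma$ is generic. Hence a small generic increase of the coefficients makes every move proper. The other conditions are open. \qed

\subsection{Transverse vertices}

Let $f$ be a strict polyhedral immersion. Let $v$ be an interior vertex with neighbours $u_j$ and link $\Gamma=(x_j)$, and let $\Gamma'$ be obtained from $\Gamma$ by a proper move \eqref{move}. We realize this move on the surface as follows.

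Subdivide the edge $vu_i$ by a vertex $w$ at distance $\delta$ from $v$, and join $w$ to $u_{i-1}$ and $u_{i+1}$. Send $w$ to the point at distance $\delta$ from $f(v)$ in the direction $x_i'$, and leave the other vertices fixed. We obtain polyhedral maps $f_\delta$ which converge uniformly to $f$ as $\delta\to0$.

\begin{lem}\label{split}
For small $\delta$, the map $f_\delta$ is a strict polyhedral immersion with link $\Gamma'$ at $v$. It is injective if $f$ is.
\end{lem}
\proof (i) We first show that $f_\delta$ is injective on the old closed star of $v$. The four new triangles are faces of the tetrahedra $vwu_{i-1}u_i$ and $vwu_iu_{i+1}$. From $f(v)$ these tetrahedra are seen as the spherical triangles $x_{i-1}x_ix_i'$ and $x_ix_i'x_{i+1}$.

Since $x_i'$ is interior to the triangle $x_{i-1}x_ix_{i+1}$, the two spherical triangles have only the side $x_ix_i'$ in common. They are swept out by the two moving sides during the move, and the polygon stays simple. So they meet the other sides of $\Gamma$ only at $x_{i\pm1}$. Hence the two tetrahedra and the remaining triangles at $v$ form an embedded complex.

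(ii) Let $\sigma,\tau$ be two triangles of the new triangulation. Assume that they have a common vertex, or that $f$ is injective. We must show that their images meet only in the image of $\sigma\cap\tau$. By (i) we may assume that $\tau$ contains neither $v$ nor $w$.

If $\sigma$ does not contain both $v$ and $w$, the pair is a small perturbation of a pair of triangles of $f$ with the same common face, and the assertion follows. Otherwise $\sigma=vwu$ with $u=u_{i\pm1}$, and its image shrinks to the edge $f(vu)$. If $u\notin\tau$, this edge is disjoint from $f(\tau)$. If $u\in\tau$, the direction of this edge at $f(u)$ is outside the tangent cone of $f(\tau)$. For small $\delta$ the tangent cones of the two triangles at $f(u)$ then meet only at the origin, and the triangles meet only at $f(u)$.

(iii) The point $f_\delta(w)$ is interior to the tetrahedron formed by its four neighbours, so $w$ is strict. The link of $v$ is $\Gamma'\in\PP_k$. The vertices $u_{i\pm1}$ gain a neighbour, and one neighbour of $u_i$ moves by $\delta$. Hence all interior vertices are strict. \qed

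The thin triangles $vwu_{i\pm1}$ may destroy the transversality of $u_{i\pm1}$, however small $\delta$ is. For this reason we use short moves and renew the neighbours of $v$ in cyclic order.

\begin{prop}\label{transverse}
A strict polyhedral immersion is approximable by generic strict polyhedral immersions whose interior vertices are all transverse.
\end{prop}
\proof It is enough to decrease the number of non-transverse interior vertices by an arbitrarily small modification. We may assume that $f$ is generic. Let $v$ be such a vertex and let $\Gamma\in\PP_k$ be its link.

Take $Q$ and $\Gamma_0,\dots,\Gamma_N$ as in Corollary \ref{steps}, and realize the $N$ moves successively by Lemma \ref{split}. At each step we take $\delta$ so small that the oriented unit normals of $wu_{i-1}u_i$ and $wu_iu_{i+1}$ are within $\theta$ of those of $vu_{i-1}u_i$ and $vu_iu_{i+1}$. The two former triangles are not changed by the later steps. At the end $v$ is transverse.

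Let $n_i^\pm(\Gamma_n)$ be the oriented unit normals of the two sides of $\Gamma_n$ at the index $i$. They are the normals of the two corresponding triangles at $v$. Since the polygons of $Q$ are simple and $Q$ is compact, there is $c>0$, independent of $\theta$, such that
\begin{equation}\label{margin}
\langle n_i^+,n_i^-\rangle\ge -1+c\quad\text{on } Q.
\end{equation}

Let $u$ be a vertex which is the $i$-th neighbour of $v$ at time $n$. The $i$-th neighbour is replaced every $k$ steps. Hence each final triangle which contains $u$ and lies in the original star of $v$ has its normal within $\theta$ of some $n_i^\pm(\Gamma_{n'})$ with $|n'-n|\le k$. This normal is therefore within $C\theta$ of $n_i^+(\Gamma_n)$ or $n_i^-(\Gamma_n)$, where $C$ depends only on $Q$ and $k$.

If $u$ is a new vertex, these are all its triangles. By \eqref{margin} it is transverse for small $\theta$, with $e=n_i^+(\Gamma_n)+n_i^-(\Gamma_n)$. If $u$ is an original neighbour of $v$, we take $n=0$ and find that each final normal at $u$ is within $C\theta$ of an original one. So for small $\theta$ it remains transverse if it was. The stars of the other vertices are unchanged. \qed

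\section{Smoothing}

\subsection{Review on elliptic equations in two variables}

For symmetric $2\times2$ matrices we write $a:b=\sum a^{jk}b_{jk}$. We need two classical results.

\begin{itemize}
\item[(E)] Let $\Omega\subset\R^2$ be a disc and let $a(x,z)$ be a smooth, bounded, uniformly positive definite matrix on $\overline\Omega\times\R$. For any continuous boundary values, the equation $a(x,w):D^2w=0$ has a solution $w\in C(\overline\Omega)\cap C^\infty(\Omega)$. This is \cite[Theorem 12.5]{GT01} together with interior regularity.
\item[(U)] Let $a(x)$ be smooth and positive definite on a connected open subset of $\R^2$. A solution of $a:D^2w=0$ which vanishes to infinite order at a point vanishes identically \cite{HW53}.
\end{itemize}

\begin{df}
A smooth immersed surface is quasi-minimal if no open part of it is planar and if, near each point, its second fundamental form is trace-free with respect to some smooth Riemannian metric.
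\end{df}

This notion is local and invariant under central projection. A surface with $K<0$ is quasi-minimal.

\begin{lem}\label{flat}
On a quasi-minimal surface $K<0$ outside a closed discrete set. At each point of this set the principal line fields have negative index.
\end{lem}
\proof In an affine chart write the surface as the graph of a function $w$ over a tangent plane. Then $a:D^2w=0$ for some smooth positive definite $a$. By (U) the Taylor series of $w$ at the origin has a first nonzero homogeneous term $P$, of degree $d\ge2$, and $a(0):D^2P=0$. After a linear change of variables $P=\mathrm{Re}\,z^d$. Hence $\det D^2w\le-c|z|^{2d-4}$ near the origin, with $c>0$, and the index is $-(d-2)/2$. \qed

\subsection{Saddle functions}

A continuous function $u$ on an open subset of $\R^2$ is \emph{saddle} if, for each closed disc in this set and each affine $\ell$, the function $u-\ell$ attains its maximum and its minimum over the disc on the boundary circle.

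In this subsection $\Omega$ is an open disc and $u$ is a saddle function on a neighbourhood of $\overline\Omega$. We assume that $u$ is smooth with $\det D^2u<0$ near $\partial\Omega$. Let $d(x)$ be the distance from $x\in\overline\Omega$ to $\partial\Omega$. We fix $c>0$ such that the last assumption holds near the annulus $\{d\le4c\}$.

\begin{lem}\label{barrier}
For each $\varepsilon>0$ there is $\psi\in C^\infty(\overline\Omega)$ such that
\begin{itemize}
\item[(i)] $|\psi-u|<\varepsilon$, and $D^2\psi$ has a negative eigenvalue at every point,
\item[(ii)] on $\{d\le2c\}$ one has $\psi=u-2\delta|x|^2+\mathrm{const}$, with $\delta>0$.
\end{itemize}
\end{lem}
\proof Set $v=u-\delta|x|^2$ and take $r<c$. We choose $\delta$ and $r$ so small that $2\delta|x|^2<\varepsilon/3$ on $\overline\Omega$ and the oscillation of $v$ on discs of radius $r$ in $\overline\Omega$ is less than $\varepsilon/3$. We divide the proof into three steps.

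(a) Let $d(x_0)\ge3c$ and let $B$ be the closed disc of radius $r$ centred at $x_0$. Each affine function which is at most $u$ on $\partial B$ is at most $u(x_0)$ at $x_0$. Hence there are two or three distinct points $x_j\in\partial B$ and positive weights $\lambda_j$ of sum one with
$$x_0=\sum\lambda_jx_j,\qquad \sum\lambda_ju(x_j)\le u(x_0).$$
Let $L$ be an affine function with $L(x_j)=v(x_j)$. Then $L(x_0)\le v(x_0)-\delta r^2$.

The complement in $B$ of the convex hull of the $x_j$ is a disjoint union of circular segments $B\cap\{\ell_j>0\}$, with $\ell_j$ affine. Let $\chi$ be a smooth function which vanishes on $(-\infty,0]$ and is positive on $(0,\infty)$. On $B$ set
$$p=L+\frac{\delta r^2}{2}+M\sum_j\chi(\ell_j).$$
The Hessian of $p$ has rank at most one, so it has an eigenvalue $\le0$. We have $p(x_0)<v(x_0)$. For large $M$ we also have $p>v$ on $\partial B$, and $p>\min_jv(x_j)>v-\varepsilon/3$ on $B$.

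We need one more function, defined on $\{d\le4c\}$. It is $p=v-\sigma\beta$, where $\beta$ is smooth, $\beta=1$ on $\{d\le3c\}$ and $\beta<0$ on $\{d=4c\}$. For small $\sigma>0$ its Hessian has a negative eigenvalue and $p>v-\varepsilon/3$.

(b) Choose finitely many of these functions $p_i$, including the last one, such that the sets $\{p_i<v\}$ cover $\overline\Omega$. By Sard's theorem, after adding small constants we may assume that
\begin{equation}\label{sard}
i\ne j \text{ and } p_i(x)=p_j(x)\quad\Longrightarrow\quad dp_i(x)\ne dp_j(x).
\end{equation}
Let $m(x)$ be the minimum of those $p_i$ which are defined at $x$. Near the frontier of its domain in $\overline\Omega$, each $p_i$ is larger than $v$. Hence $m$ is continuous and $v-\varepsilon/3<m<v$.

Let $\zeta_i:\overline\Omega\to[0,1]$ be a smooth function which equals one near $\{p_i\le v\}$ and has support in the relative interior of the domain of $p_i$. Set
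$$q_N=-\frac1N\log\sum_i\zeta_ie^{-Np_i}.$$
Then $q_N\to m$ uniformly as $N\to\infty$, and $q_N=v+\mathrm{const}$ on $\{d\le2c\}$.

(c) Put $\theta_i=\zeta_ie^{-Np_i}/\sum_j\zeta_je^{-Np_j}$. The terms containing derivatives of the $\zeta_i$ are exponentially small, because $v-m$ has a positive lower bound. Therefore, uniformly on $\overline\Omega$,
$$D^2q_N=\sum_i\theta_iD^2p_i-\frac N2\sum_{i,j}\theta_i\theta_j(dp_i-dp_j)^2+o(1).$$

We claim that for large $N$ the least eigenvalue of $D^2q_N$ is everywhere smaller than $\delta$. If not, take points $x_N\to x$ where this fails, along a subsequence for which the $\theta_i(x_N)$ converge. An index with positive limit satisfies $p_i(x)=m(x)$. If there is only one such index, then $D^2q_N(x_N)\le D^2p_i(x)+o(1)$, and $D^2p_i(x)$ has an eigenvalue $\le 0$. If there are at least two, then the least eigenvalue tends to $-\infty$ by \eqref{sard}. Both cases are contradictory.

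The function $\psi=q_N-\delta|x|^2$, with $N$ large, has the required properties. \qed

\begin{prop}\label{functions}
The function $u$ is a uniform limit on $\overline\Omega$ of smooth functions which coincide with $u$ near $\partial\Omega$ and have quasi-minimal graphs.
\end{prop}
\proof Since $D^2u$ is indefinite on $\{d\le4c\}$, there is a smooth positive definite matrix $a^0$ on this set with $a^0:D^2u=0$.

(i) We apply Lemma \ref{barrier} to $u$ and $-u$ and add constants. This gives smooth functions with
$$u-2\varepsilon<\psi^-<u<\psi^+<u+2\varepsilon,$$
such that $D^2\psi^+$ has a negative eigenvalue and $D^2\psi^-$ a positive eigenvalue at every point. By a partition of unity there are smooth positive definite matrices $a^\pm$ on $\overline\Omega$ with
$$a^+:D^2\psi^+<0<a^-:D^2\psi^-.$$
By Lemma \ref{barrier} (ii) we can take $a^\pm=a^0$ on $\{d\le c\}$.

Let $a(x,z)$ be a smooth convex combination of $a^-(x)$ and $a^+(x)$ which equals $a^+(x)$ for $z\ge\psi^+(x)$ and $a^-(x)$ for $z\le\psi^-(x)$. By (E) there is a solution of
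$$a(x,w):D^2w=0\ \text{ in }\Omega,\qquad w=u\ \text{ on }\partial\Omega.$$
If $w-\psi^+$ had a positive maximum, it would be attained at an interior point, and there
$$0=a^+:D^2w\le a^+:D^2\psi^+<0.$$
Hence $w\le\psi^+$. In the same way $w\ge\psi^-$, and so $|w-u|<2\varepsilon$.

(ii) On $\{0<d<c\}$ we have $a^0:D^2(w-u)=0$, and $a^0$ does not depend on $\varepsilon$. By the interior Schauder estimates, $w-u$ is $O(\varepsilon)$ in the $C^2$ norm on $\{c/4\le d\le3c/4\}$.

Fix a smooth function $\xi$ with values in $[0,1]$, equal to $0$ on $\{d\le c/3\}$ and to $1$ on $\{d\ge2c/3\}$. Set $\tilde u=u+\xi(w-u)$. For small $\varepsilon$ we have $\det D^2\tilde u<0$ on $\{d\le3c/4\}$. On $\{d>2c/3\}$ the function $\tilde u=w$ solves a linear elliptic equation with the smooth coefficients $a(x,w(x))$. Since $w$ is not affine, by (U) it is not affine on any open set. Hence the graph of $\tilde u$ is quasi-minimal. \qed

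\subsection{Faces and edges}

In this subsection $f=F/|F|$ is a generic strict polyhedral immersion whose interior vertices are transverse. We assume that there is more than one triangle, so that each triangle has an interior edge.

The two faces along an interior edge $E$ are not coplanar, so they bound a convex dihedral angle. Let $\nu_1,\nu_2\in\R^4$ be its outer unit normals and set $m_E=-\nu_1-\nu_2$. Then
\begin{equation}\label{inward}
\langle\nu_j,m_E\rangle<0,\qquad j=1,2.
\end{equation}
For a boundary edge set $m_E=0$.

We regard each triangle of $\Sigma$ as a Euclidean equilateral triangle of side one. Let $H:\Sigma\to\R^4$ be the continuous map which is harmonic in each triangle and equals $s(1-s)m_E$ on each edge $E$, where $s\in[0,1]$ is the affine parameter.

The map $H$ is real analytic on each closed triangle. Indeed, near a point of an open side we subtract a harmonic polynomial with the same values on that side and use Schwarz reflection. Near a corner we can subtract a harmonic polynomial of degree at most two with the same values on both sides, because $\sin(2\pi/3)\neq0$. The difference extends by reflections to the six sectors of angle $\pi/3$ around the corner.

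Set $F_t=F+tH$ and $f_t=F_t/|F_t|$.

\begin{lem}\label{bend}
For small $t>0$ the map $f_t$ is locally injective, and it is injective if $f$ is. Moreover:
\begin{itemize}
\item[(i)] each face is quasi-minimal, and $K<0$ along its interior edges,
\item[(ii)] along an interior edge, with image $c(s)$, the two faces meet transversally, and the outer normals $\nu_j(s)$ of their convex angle satisfy $\langle\nu_j(s),c''(s)\rangle>0$,
\item[(iii)] at an interior vertex the tangent vectors of the edges span the tangent space of $\Sp^3$ positively. In an affine chart, the surface near the vertex is a graph in a direction which has positive product with the oriented normals of the faces.
\end{itemize}
\end{lem}
\proof The perturbation is $C^1$ small on each closed triangle, hence small in the Lipschitz norm. This gives the assertions on injectivity and the transversality in (ii). It also gives (iii), because near a transverse vertex the projection of $f$ along $e$ is bi-Lipschitz.

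If $N$ is a unit normal of a face of $f_t$, the second fundamental form is $|F_t|^{-1}\langle N,D^2F_t\rangle$. It is trace-free for the flat metric of the triangle, since $F_t$ is harmonic. Along an interior edge,
$$\langle\nu_j(s),c''(s)\rangle=-2t\,|F_t|^{-1}\langle\nu_j(s),m_E\rangle,$$
which is positive for small $t$ by \eqref{inward}. So the second fundamental form is nonzero there, and $K<0$. By analyticity no open part of a face is planar. \qed

We fix such a $t$ and round off the edges by a regularized maximum, a device going back to Richberg \cite{Ri68}. Its width will tend to zero at the vertices. We say that a map is \emph{regular} on an open set if it sends a neighbourhood of each point of this set homeomorphically onto a smooth embedded surface.

\begin{prop}\label{round}
The map $f_t$ is approximable by maps $g$ with the following properties:
\begin{itemize}
\item[(i)] $g$ is regular and quasi-minimal outside $\partial\Sigma$ and the vertices,
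\item[(ii)] near each interior vertex, in an affine chart, $g$ parametrizes the graph of a saddle function.
\end{itemize}
\end{prop}
\proof (a) Consider an open interior edge $c(s)$, $0<s<1$. Extend the two faces across it, and let $\varphi_1,\varphi_2$ be the signed distances to them, with gradients $\nu_1(s),\nu_2(s)$ along $c$. Near $c$ the surface is $\{\max(\varphi_1,\varphi_2)=0\}$. Differentiating $\varphi_j(c(s))=0$ twice and using Lemma \ref{bend} (ii), we get
\begin{equation}\label{negative}
D^2\varphi_j(c',c')<0,\qquad j=1,2,
\end{equation}
where $D^2$ is now the Hessian of $\Sp^3$.

Set $y=(\varphi_1-\varphi_2)/2$ and $z=(\varphi_1+\varphi_2)/2$, and extend $s$ so that $(s,y,z)$ are coordinates near $c$. The surface is $\{z+|y|=0\}$. Let $\rho$ be a smooth even function with $\rho(r)=|r|$ for $|r|\ge1$ and $\rho''>0$ on $(-1,1)$. Given a smooth function $\eta(s)>0$, put
$$\Phi=z+\eta\,\rho(y/\eta).$$
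We replace the surface near $c$ by $\{\Phi=0\}$, keeping the coordinates $(s,y)$ of each point. The new surface is smooth, and the modification takes place in the tube $\{|y|,|z|\le\eta(s)\}$.

We call $\eta$ \emph{small} if $\eta+|\eta'|+|\eta''|$ is bounded by a suitable positive continuous function on $(0,1)$. Any such bound is satisfied by a locally finite sum of small bump functions. We perform the modification along all interior edges. For small $\eta$ the tubes are disjoint from each other and from the rest of the surface, within each star, and globally if $f_t$ is injective. This defines $g$ and gives the assertions on injectivity.

(b) Let us show that $K<0$ on the closed strip $\{\Phi=0,\ |y|\le\eta\}$ if $\eta$ is small. With $r=y/\eta$ and $\lambda=(1+\rho'(r))/2\in[0,1]$ we have
\begin{eqnarray*}
d\Phi&=&\lambda\,d\varphi_1+(1-\lambda)\,d\varphi_2+(\rho-r\rho')\,d\eta,\\
D^2\Phi&=&\lambda D^2\varphi_1+(1-\lambda)D^2\varphi_2+(\rho-r\rho')D^2\eta+\frac{\rho''}{\eta}\,(dy-r\,d\eta)^2.
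\end{eqnarray*}
We must prove that $D^2\Phi$ is indefinite on $\ker d\Phi$. By compactness it is enough to do so eventually along any sequence of functions $\eta$ and of points of the strip for which $s\to s_0\in(0,1)$, $r\to r_0\in[-1,1]$ and $\eta(s),\eta'(s),\eta''(s)\to0$.

The line $\ker d\Phi\cap\ker(dy-r\,d\eta)$ converges to the tangent line of $c$ at $s_0$. The last term of $D^2\Phi$ vanishes on it, so by \eqref{negative} it is eventually a negative direction.

If $|r_0|<1$, then $\rho''/\eta\to\infty$ and $dy$ does not vanish on the limit of $\ker d\Phi$. So there is a positive direction. If $|r_0|=1$, the sum of the first three terms, restricted to $\ker d\Phi$, converges up to sign to the second fundamental form of one of the faces at $c(s_0)$. This form is indefinite by Lemma \ref{bend} (i), and the last term is nonnegative. So again there is a positive direction. Together with Lemma \ref{bend} (i), this proves (i).

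(c) Let $v$ be an interior vertex, and call vertical the direction of Lemma \ref{bend} (iii). Along an edge near $v$, the vertical derivatives of $\varphi_1$ and $\varphi_2$ have the same sign. Before choosing $\eta$, fix a neighbourhood of this part of the open edge on which this remains true, and which is a union of vertical segments each crossing the old surface once.

For small $\eta$ the function $\Phi$ is strictly monotone on these segments and their endpoints lie outside the tube. So each segment crosses the new surface exactly once. Hence near $v$ the new surface is the graph of a continuous function $u$, which is smooth with $\det D^2u\le0$ away from the point $x_v$ corresponding to $v$. Taking $\eta$ to decrease fast enough at $v$, the tangent directions of the edges at $v$ remain limits of directions of chords of this graph.

Suppose that $u-\ell$, with $\ell$ affine, has a smaller minimum on a closed disc than on its boundary. Then for small $\kappa>0$ the function $u-\ell-\kappa|x|^2$ has an interior minimum. It is not at a smooth point, since $D^2u$ would be positive definite there. It is not at $x_v$ either, since the tangent directions of the edges would lie in a closed half-space, contrary to Lemma \ref{bend} (iii). The same argument applies to maxima, and (ii) follows. \qed

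\subsection{The smoothing theorem}

\begin{teo}\label{main}
Let $\Sigma$ be a compact connected surface and let $f$ be either
\begin{itemize}
\item[(i)] a saddle polyhedral immersion of $\Sigma$ in $\R^3$, or
\item[(ii)] a strict polyhedral immersion of $\Sigma$ in $\Sp^3$.
\end{itemize}
For each $\varepsilon>0$ there are a compact smooth surface $\Sigma'$, a homeomorphism $h:\Sigma\to\Sigma'$ and a $C^\infty$ immersion $g$ of $\Sigma'$ in the same space such that
$$\mathrm{dist}\big(g(h(x)),f(x)\big)<\varepsilon\quad\text{for all }x\in\Sigma.$$
The immersion $g$ is quasi-minimal, so that $K\le0$ everywhere and $K<0$ outside a finite set. If $f$ is injective, then $g$ is an embedding.
\end{teo}
\proof Proposition \ref{strict} reduces (i) to (ii). If $\Sigma$ is a single triangle we cut it in two. By Proposition \ref{transverse}, Lemma \ref{bend} and Proposition \ref{round}, the map $f$ is approximable by maps $g_0$ having the two properties of Proposition \ref{round}.

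Near an interior vertex, $g_0$ is the graph of a saddle function $u$. By Lemma \ref{flat} the zeros of $\det D^2u$ in a punctured neighbourhood of $x_v$ form a countable set. So there are arbitrarily small discs $\Omega$ centred at $x_v$ with $\det D^2u<0$ near $\partial\Omega$.

Choose such discs at all interior vertices, corresponding to disjoint parts of $\Sigma$. On each of them replace $u$ by a function given by Proposition \ref{functions}. The new pieces are graphs over the same discs, agree with the old ones near the boundary circles, and are as close to them as we wish. Hence local injectivity and injectivity are preserved.

The resulting map is regular and quasi-minimal on the whole interior of $\Sigma$. It defines there a smooth structure for which it is a smooth immersion. If $\partial\Sigma=\emptyset$ we take $\Sigma'=\Sigma$. Otherwise we obtain $\Sigma'$ by removing a thin collar bounded by smooth curves, and we take $h$ close to the identity. By Lemma \ref{flat}, $K$ has finitely many zeros on $\Sigma'$. \qed

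Since uniform limits of saddle maps are saddle, we obtain a characterization.

\begin{cor}
A polyhedral immersion (resp.\ embedding) of a compact surface in $\R^3$ is, up to reparametrization, a uniform limit of smooth immersions (resp.\ embeddings) with $K\le0$ if and only if it is saddle.
\end{cor}

By the Klein model the same statement holds in hyperbolic space, with $K$ the product of the principal curvatures.

\begin{cor}\label{closed}
Let $f$ be a strict polyhedral immersion of a closed connected surface $\Sigma$ in $\Sp^3$. Then $\chi(\Sigma)\le0$. If $\chi(\Sigma)=0$, then $f$ is a uniform limit of smooth immersions with $K<0$ everywhere, which are embeddings if $f$ is injective.
\end{cor}
\proof Let $g$ be given by Theorem \ref{main}. The principal directions of $g$ are defined outside the finite set $\{K=0\}$, and each point of this set has negative index by Lemma \ref{flat}. By the Poincar\'e--Hopf theorem, applied on the orientation cover if necessary, the sum of these indices is $\chi(\Sigma)$. \qed

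\begin{oss}
Some hypothesis beyond the absence of caps is needed in Theorem \ref{main} (ii). A triangulated great sphere has no small caps, but by the index argument of Corollary \ref{closed} there is no quasi-minimal sphere in $\Sp^3$. We leave open whether every closed polyhedral saddle surface in $\Sp^3$ can be approximated by smooth surfaces satisfying only $K\le0$.
\end{oss}

\end{document}
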